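\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
\newcommand{\JC}{\mathrm{JC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
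\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Leading forms and the generalized Dixmier conjecture]{Leading forms, the generalized Dixmier conjecture and the plane Jacobian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S32, 14R15; Secondary 14F10, 16D90}
\keywords{Weyl algebra, Jacobian conjecture, Dixmier conjecture, leading form, arithmetic support}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Kanel-Belov and Fedorov: the plane
Jacobian conjecture $\JC_2$ implies the generalized Dixmier conjecture
$\DC'_1$, and the converse holds if graphs of plane maps with Jacobian one
lift to $\mathcal D$-modules of multiplicity one. By reduction modulo a
single prime, we show that two elements with commutator one in a domain
Morita equivalent to the first Weyl algebra have the same leading forms as
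two polynomials with Jacobian one. The first implication then follows from
Jung's theorem by lowering degrees. For the converse, the same reduction
shows that the given plane map is birational modulo a prime.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection*{Notation and conventions}

For a commutative ring $R$, put $A(R)=R\langle x,y\rangle/([y,x]-1)$. If $k$
is a field, $F(k)$ is the division ring of fractions of $A(k)$. We write
$A=A(\C)$ and $F=F(\C)$. Homomorphisms are unital. They and Morita
equivalences are linear over the ground ring, which acts centrally on all
bimodules. The rank of a left $A(k)$-module $N$ is
$\rk N=\dim_{F(k)}F(k)\otimes_{A(k)}N$. A \emph{Weyl pair} in a ring is a
pair $(P,Q)$ with $[Q,P]=1$.

The \emph{leading form} $f^+$ of a nonzero polynomial $f\in k[\xi,\eta]$ is
its homogeneous component of highest degree. The \emph{symbol} of a nonzero
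element $a=\sum c_{ij}x^iy^j$ of $A(k)$ is
$\sigma(a)=(\sum c_{ij}\xi^i\eta^j)^+$. It extends to a multiplicative map on
$F(k)^\times$ by $\sigma(a^{-1}b)=\sigma(b)/\sigma(a)$. We write $\deg q$ for
the degree of the homogeneous rational function $\sigma(q)$, and
$\deg0=-\infty$. If several elements of degree $t$ have symbols adding up to
zero, their sum has degree less than $t$, as a common denominator shows.

In characteristic $p$, put $X=x^p$ and $Y=y^p$. Then $A(k)$ is free over its
center $k[X,Y]$, with basis $x^iy^j$, $0\leq i,j<p$. The same $p^2$ monomials
form a basis of $F(k)$ over its center $k(X,Y)$; see \cite{Revoy}.

\subsection{The classical conjectures and the generalized Dixmier conjecture}
The conjecture $\JC_2$ says that a polynomial map $\A^2_\C\to\A^2_\C$ with
Jacobian one is an automorphism. Dixmier's conjecture $\DC_1$ \cite{Dixmier}
says that all endomorphisms of $A$ are bijective. Tsuchimoto \cite{T05} and
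Belov-Kanel and Kontsevich \cite{BKK} proved that $\JC_2$ implies $\DC_1$, and
Bavula \cite{Bavula} gave a shorter version of the argument. Zheglov
\cite{Zheglov} has announced a proof of $\DC_1$, which we do not use. For the
recent counterexamples to both conjectures in higher dimensions, see
\cite{KF,KK} and the references there.

Let $\mathcal D_1$ denote the class of complex domains that are Morita
equivalent to $A$.

\begin{conjecture}[$\DC'_1$, {\cite[Conjecture~1.2]{KF}}]\label{conj:generalized}
If $D\in\mathcal D_1$, then all homomorphisms $A\to D$ are bijective.
\end{conjecture}

Kanel-Belov and Fedorov showed that this is equivalent to the conjecture
$\DC''_1$ of Berest, Eshmatov, and Eshmatov (see \cite{BEE}), in which the
source is also an arbitrary member of $\mathcal D_1$. For each $r\geq2$ it is
also equivalent to the assertion $\MC_{1,r}$ that all endomorphisms of
$\Mat_r(A)$ are bijective.

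\subsection{Lifting graphs to \texorpdfstring{$\mathcal D$}{D}-modules}\label{subsec:intro-lifting}
We recall the definitions of \cite[\S\S1.3 and 3.1]{KF}, which go back to
\cite{Kont}. The second Weyl algebra is $A\otimes A^{\op}$, so a coherent
$\mathcal D_{\A^2}$-module is a finitely generated $A$-bimodule $M$. An
\emph{arithmetic model} of $M$ is a finitely generated $A(R)$-bimodule $M_R$
with $M_R\otimes_R\C\simeq M$, where $R\subset\C$ is a finitely generated
subring. At a point $s\in\Spec R$ with residue field $k$ of characteristic
$p$, the fiber $M_s=M_R\otimes_Rk$ is a finite module over the tensor product
of the left and right centers. Its annihilator defines a closed subscheme of
$\A^2_k\times\A^2_k$, the \emph{$p$-support}.

Let $\Phi=(f,g)$ be a plane map with Jacobian one and coefficients in $R$. Let
$f_s^{[p]},g_s^{[p]}$ be obtained by reducing the coefficients at $s$ and
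raising them to the power $p$. A holonomic $M$ is a \emph{lifting module of
multiplicity one} for the graph of $\Phi$ if it has a model with the following
property: at all points $s$ of positive characteristic in a dense open subset
of $\Spec R$, the $p$-support is the graph of $(f_s^{[p]},g_s^{[p]})$, and
$M_s$ has length $p^2$ at its generic point. After inverting one element of
$R$, we then have, at every closed point $s$,
\begin{gather}
 m\,x^p=f_s^{[p]}(X,Y)\,m,\qquad m\,y^p=g_s^{[p]}(X,Y)\,m\qquad(m\in M_s),
 \label{eq:support}\\
 \dim_{k(X,Y)}k(X,Y)\otimes_{k[X,Y]}M_s=p^2,\label{eq:multiplicity}
\end{gather}
where $k[X,Y]$ acts on the left. Only these two conditions will be used.

\begin{conjecture}[{\cite[Conjecture~1.5]{KF}}]\label{conj:graphs}
A lifting module of multiplicity one exists for the graph of each polynomial
map $\A^2_\C\to\A^2_\C$ with Jacobian one.
\end{conjecture}

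Our purpose is to give a simpler proof of the following theorem. The other
topics of \cite{KF}, such as ultraproducts and the counterexamples to
Kontsevich's conjectures, are not treated here.

\begin{theorem}[Kanel-Belov--Fedorov, {\cite[Theorem~1.6]{KF}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\JC_2$ holds, then so does $\DC'_1$.
\item If $\DC'_1$ and Conjecture~\ref{conj:graphs} hold, then so does $\JC_2$.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}
The proofs in \cite{BKK,Bavula,KF} invert an endomorphism modulo almost all
primes and then return to characteristic zero. In \cite{KF}, part~(i) is first
reduced to $\Mat_2(A)$ by Stafford's theorem. The reductions are inverted by
means of the Azumaya property. The return to characteristic zero uses a degree
bound for inverse maps and a finiteness criterion for bimodules, proved with
Gr\"obner bases.

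We stay inside the division ring $F$ and invert nothing in positive
characteristic. Reduction serves only to show that the symbols of a Weyl pair
in $D\in\mathcal D_1$ are the leading forms of a complex plane map with
Jacobian one (Proposition~\ref{prop:forms}). Under $\JC_2$, Jung's theorem
then lowers the degrees of the pair to one, and a pair of degree one generates
$D$. None of the tools in the preceding paragraph is needed. Apart from basic
facts about $A$, part~(i) uses the Nullstellensatz, Jung's theorem, and an
elementary embedding theorem of Cassels, which selects the prime.

For part~(ii), the proof in \cite{KF} shows that a lifting module is
projective, spreads out an inverse bimodule, and bounds the degrees of inverse
maps. We discard the torsion of the lifting module and count dimensions at one
prime.

Several ingredients are borrowed. The $p$th powers of a Weyl pair were used in
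\cite{T05,BKK}. The bracket computed modulo $p^2$ is taken from \cite{BKK},
and the effect of $p$th powers on symbols was observed in \cite{BKKAut}.
Lowering degrees by elementary transformations is the classical approach to
automorphisms of $A$ \cite{Dixmier,ML} and to minimal counterexamples to
$\DC_1$ \cite{GGV}. Lemma~\ref{lem:rank} condenses the filtration arguments of
\cite[Lemma~3.5 and Proposition~3.8]{KF}. The last step of part~(ii) is close
to the treatment of birational endomorphisms by Lauritzen and Thomsen
\cite{LT}.

Section~\ref{sec:morita} realizes the members of $\mathcal D_1$ inside $F$.
Section~\ref{sec:reduction} constructs the reduction and proves the statements
on leading forms and on rank. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Domains Morita equivalent to the Weyl algebra}\label{sec:morita}
For a nonzero left ideal $I\subset A$, put
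\[
 D(I)=\{q\in F:Iq\subset I\}.
\]
This ring contains $I$. Since $F\otimes_AI=F$, it equals $\End_A(I)^{\op}$.
Every finitely generated left $A$-submodule of $F$ is carried onto a left
ideal by right multiplication by a common denominator.

We shall twice use the following property of a unique factorization domain
$S$. For $h\in\Frac S$ and $0\ne c\in S$,
\begin{equation}\label{eq:ufd}
 ch^n\in S\ \text{ for all }n\geq0\quad\Longrightarrow\quad h\in S.
\end{equation}
Indeed, all powers of the reduced denominator of $h$ divide $c$.

\begin{lemma}\label{lem:morita}
Up to isomorphism, the members of $\mathcal D_1$ are the rings $D(I)$. The
symbol of a nonzero element of $D(I)$ is a polynomial.
\end{lemma}
\begin{proof}
The first assertion is standard. The ring $A$ is a simple hereditary
noetherian domain \cite{MR}, so each nonzero left ideal $I$ is a projective
generator, and $D(I)\in\mathcal D_1$. Conversely, let $N$ be a finitely
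generated projective generator such that $\End_A(N)^{\op}$ is a domain, and
choose a nonzero homomorphism $\lambda:N\to A$. If $0\ne n\in\ker\lambda$,
then $m\mapsto\lambda(m)n$ is a nonzero endomorphism with square zero. Thus
$\lambda$ identifies $N$ with a left ideal.

Let $0\ne q\in D(I)$ and $0\ne a\in I$. All $aq^n$ lie in $A$, so all
$\sigma(a)\sigma(q)^n$ are polynomials. Now apply \eqref{eq:ufd}.
\end{proof}

The next statement is not used in the proof of Theorem~\ref{thm:main}. We
include it, with the argument of \cite[\S2]{KF}, so that all formulations of
the conjecture are covered.

\begin{proposition}\label{prop:formulations}
For each $r\geq2$, the assertions $\DC'_1$, $\MC_{1,r}$, and $\DC''_1$ are
equivalent.
\end{proposition}
\begin{proof}
Let $u$ be an endomorphism of $\Mat_r(A)$, and let $u_{ij}$ be the images of
the matrix units $e_{ij}$. The module $A^r$ of rows is the direct sum of the
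$r$ isomorphic modules $A^ru_{ii}$. Each is therefore torsion-free of rank
one, and isomorphic to a left ideal. Hence
$D=u_{11}\Mat_r(A)u_{11}=\End_A(A^ru_{11})^{\op}$ belongs to $\mathcal D_1$.
The isomorphism $\Mat_r(A)\to\Mat_r(D)$, $b\mapsto(u_{1i}bu_{j1})$, turns $u$
into the entrywise extension of the homomorphism $A\to D$,
$a\mapsto u(ae_{11})$. This gives $\DC'_1\Rightarrow\MC_{1,r}$.

Finitely generated projective $A$-modules of rank at least two are free
\cite[Theorem~3.6]{Stafford}. Thus $I^r\simeq A^r$ and
$\Mat_r(D(I))\simeq\Mat_r(A)$. Applying $\MC_{1,r}$ to the entrywise extension
of a homomorphism $D(I)\to D(J)$ yields $\DC''_1$, of which $\DC'_1$ is a
special case.
\end{proof}

\section{Reduction modulo one prime}\label{sec:reduction}

\subsection{Reduction of fractions}
Cassels' theorem \cite{Cassels} states that, given finitely many nonzero
elements of a finitely generated field of characteristic zero, there are
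infinitely many primes $p$ for which the field embeds in $\Q_p$ so that these
elements become units of $\Z_p$.

\begin{lemma}\label{lem:reduction}
Let $E\subset F$ be finite. There are a prime $p$, a subring $\OO\subset F$
containing $x$, $y$, and $E$, and a surjective ring homomorphism
$\OO\to F(\F_p)$, $q\mapsto\bar q$, with kernel $p\OO$, such that $\bar x=x$,
$\bar y=y$, and the following hold.
\begin{enumerate}
\item The coefficients of an element $b\in A\cap\OO$ lie in $\OO$ and reduce
to elements of $\F_p$. In particular, $\bar b\in A(\F_p)$.
\item If $0\ne q\in E$, then $\bar q\ne0$. If moreover $\sigma(q)$ is a
polynomial, then its coefficients lie in $\OO$, and its reduction is
$\sigma(\bar q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write each nonzero $q\in E$ as $a_q^{-1}b_q$ with $a_q,b_q\in A$. Let
$K\subset\C$ be the field generated by the nonzero coefficients of all
$a_q,b_q$. Cassels' theorem gives a valuation $v:K^\times\to\Z$, with $v(p)=1$
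and residue field $\F_p$, that vanishes on these coefficients.

For $a\in A(K)$, let $v(a)$ be the least valuation of a coefficient. Since
$A(\F_p)$ is a domain, $v(ab)=v(a)+v(b)$. Like every valuation on an Ore
domain, $v$ extends to the division ring $F(K)\subset F$ by
$v(a^{-1}b)=v(b)-v(a)$; see \cite[\S9.1]{Cohn}. Put
$\OO=\{q\in F(K):v(q)\geq0\}$. Then $\OO/p\OO$ is a division ring containing
$A(\F_p)$. Scaling by a power of $p$, we can write each element of $\OO$ as
$a^{-1}b$ with $v(a)=0\leq v(b)$. Hence $\OO/p\OO=F(\F_p)$.

For (i) it suffices to see that $A\cap F(K)=A(K)$. Suppose $b\in A$ and
$ab\in A(K)$ with $0\ne a\in A(K)$. Expand $b\in A(K)\otimes_K\C$ in a
$K$-basis of $\C$ containing $1$. The components at the other basis vectors
are annihilated by $a$, so they vanish.

For (ii), no nonzero coefficient of $a_q$ or $b_q$ reduces to zero. Thus
$\bar q=\bar a_q^{-1}\bar b_q\ne0$, and $\sigma(a_q),\sigma(b_q)$ reduce to
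$\sigma(\bar a_q),\sigma(\bar b_q)$. If $\sigma(q)$ is a polynomial, Gauss's
lemma applied to $\sigma(a_q)\sigma(q)=\sigma(b_q)$ shows that its
coefficients lie in $\OO$. Reducing this identity finishes the proof.
\end{proof}

\subsection{Leading forms of Weyl pairs}

\begin{proposition}\label{prop:forms}
For every Weyl pair $(P,Q)$ in $D(I)$ there are $f,g\in\C[\xi,\eta]$ with
\begin{equation}\label{eq:forms}
 f_\xi g_\eta-f_\eta g_\xi=1,\qquad f^+=\sigma(P),\qquad g^+=\sigma(Q).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of a prime.}
By Lemma~\ref{lem:morita}, $\sigma(P)$ and $\sigma(Q)$ are polynomials. So
\eqref{eq:forms} is a finite system of polynomial equations $e_j=0$ in the
lower coefficients of $f$ and $g$. Suppose that it has no complex solution.
The Nullstellensatz gives polynomials $h_j$ with $\sum h_je_j=1$. Fix
$0\ne a\in I$, and apply Lemma~\ref{lem:reduction} to $a$, $P$, $Q$, and the
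coefficients of the $h_j$. Then $\sum\bar h_j\bar e_j=1$. Hence no pair in
$\F_p[\xi,\eta]$ has Jacobian one and leading forms
$\sigma(\bar P),\sigma(\bar Q)$. We reach a contradiction by constructing such
a pair.

\emph{Step 2: the $p$th powers.}
Put $Z=\F_p[X,Y]$ and $L=\F_p(X,Y)$. Let $C$ be the centralizer of $\bar P^p$
in $F(\F_p)$. We have $[\bar Q,\bar P]=1$ and
$[\bar Q,\bar P^p]=p\bar P^{p-1}=0$, so there is a tower of division rings
\[
 L\subsetneq L(\bar P)\subsetneq C\subset F(\F_p).
\]
Its total degree is $p^2$, and $p$ is prime. Thus $C=F(\F_p)$, that is,
$\bar P^p\in L$.

For all $n\geq0$ we have $aP^{pn}\in A\cap\OO$, and so
$\bar a\bar P^{pn}\in A(\F_p)$. If $c\in Z$ is a nonzero coordinate of $\bar a$
in the basis $x^iy^j$, $0\leq i,j<p$, it follows that $c\bar P^{pn}\in Z$.
By \eqref{eq:ufd}, $\bar P^p=f(X,Y)$ for some $f\in\F_p[\xi,\eta]$. Taking
symbols gives
\[
 \sigma(\bar P)^p=f^+(\xi^p,\eta^p)=(f^+)^p,
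\]
whence $f^+=\sigma(\bar P)$. In the same way, $\bar Q^p=g(X,Y)$ with
$g^+=\sigma(\bar Q)$.

\emph{Step 3: the Jacobian.}
If $u\in\OO$ and $\bar u\in Z$, then $[u,\OO]\subset p\OO$. Therefore
\[
 \{\bar u,\bar w\}=\overline{p^{-1}[u,w]}\qquad(\bar u,\bar w\in Z)
\]
does not depend on the lifts $u,w\in\OO$. This bracket $Z\times Z\to F(\F_p)$
is alternating and is a derivation in each argument. Consequently
\begin{equation}\label{eq:chain}
 \{g(X,Y),f(X,Y)\}=(f_\xi g_\eta-f_\eta g_\xi)(X,Y)\,\{Y,X\}.
\end{equation}
The relation $[Q,P]=1$ and the Leibniz rule give
\[
 [Q^p,P^p]=\sum_{j=1}^pj!\binom pj^2P^{p-j}Q^{p-j}\equiv p!\pmod{p^2\OO},
\]
and the same holds for the Weyl pair $(x,y)$. So both brackets in
\eqref{eq:chain} equal $(p-1)!$, which is nonzero in $\F_p$. Thus $(f,g)$ has
Jacobian one, contrary to Step~1.
\end{proof}

\subsection{The rank of a lifting module}
This subsection is needed only for Theorem~\ref{thm:main}(ii). A filtration of
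a left $A(k)$-module $N$, indexed by $t\geq0$ and compatible with the degree
on $A(k)$, is \emph{good} if $\gr N$ is finite over $k[\xi,\eta]$. In that
case $N$ is finitely generated, and in every characteristic
\begin{equation}\label{eq:hilbert}
 \dim_kN_{\leq t}=(\rk N)\,t^2/2+O(t).
\end{equation}
Indeed, the coefficient of $t^2$ does not depend on the good filtration and is
additive in exact sequences. It is $1/2$ for $A(k)$ and zero for $A(k)/A(k)a$
with $a\ne0$. It remains to note that $N$ has a free submodule of rank $\rk N$
with torsion quotient.

\begin{lemma}\label{lem:rank}
Suppose that $M$ has an arithmetic model $M_R$ satisfying \eqref{eq:support}
and \eqref{eq:multiplicity} at all closed points. Then $M$ is finitely
generated and of rank one as a left $A$-module.
\end{lemma}
\begin{proof}
Put $d=\max(\deg f,\deg g)$, and choose bimodule generators $m_1,\ldots,m_c$
of $M_R$. Let $(M_R)_{\leq t}$ be the $R$-span of the elements
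\[
 x^iy^j\,m_l\,x^{i'}y^{j'},\qquad i+j+d(i'+j')\leq t.
\]
Then $G=\gr M_R$ is a finite module over $R[\xi,\eta,\xi',\eta']$, where
$\xi',\eta'$ come from the right action and have degree $d$. By generic
freeness \cite[Theorem~14.4]{Eisenbud}, $G$ becomes free over $R$ after we
invert one nonzero element of $R$. Each $G_t$ is then projective, so the
filtration splits over $R$. Fix a closed point $s$ with residue field $k$. For
the induced filtrations,
\begin{equation}\label{eq:base-change}
 \gr M=G\otimes_R\C,\qquad\gr M_s=G\otimes_Rk,\qquad
 \dim_\C M_{\leq t}=\dim_k(M_s)_{\leq t}.
\end{equation}

Put $H=G/(\xi,\eta)G$. The elements $f_s^{[p]}(X,Y)$ and $g_s^{[p]}(X,Y)$ of
$A(k)$ have degree at most $pd$. So \eqref{eq:support} shows that $\xi'^p$ and
$\eta'^p$ annihilate $H\otimes_Rk$, and hence $H_t\otimes_Rk=0$ for all large
$t$. For these $t$, Nakayama's lemma shows that the finite $R$-module $H_t$ is
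torsion, so $H_t\otimes_R\C=0$. Thus $H\otimes_Rk$ and $H\otimes_R\C$ are
finite-dimensional, and $\gr M_s$ and $\gr M$ are finite over the polynomial
rings in $\xi,\eta$. Both filtrations are therefore good filtrations of left
modules. By \eqref{eq:hilbert} and \eqref{eq:base-change}, $\rk M=\rk M_s$,
and the latter is one by \eqref{eq:multiplicity}.
\end{proof}

\section{The two implications}\label{sec:proof}

\subsection{The implication \texorpdfstring{$\JC_2\Rightarrow\DC'_1$}{from JC2 to generalized DC1}}
We use Jung's theorem in its usual form for leading forms
\cite{Jung}, \cite[\S5.1]{vdE}: if $\C[f,g]=\C[\xi,\eta]$, $\deg f\geq\deg g$,
and $\deg f\geq2$, then $f^+=c(g^+)^n$ for some $c\in\C^\times$ and $n\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:morita}, we may consider a homomorphism
$\varphi:A\to D(I)$. It is injective because $A$ is simple. Let $B$ be its
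image. Nonzero elements of $D(I)$ have nonnegative degree, so we can choose a
Weyl pair $(P,Q)$ in $B$ with $\deg P+\deg Q$ minimal. Take $f,g$ as in
Proposition~\ref{prop:forms}. By $\JC_2$, they generate $\C[\xi,\eta]$.

\emph{Step 1: the pair has degree one.}
If $f$ or $g$ has degree at least two, Jung's theorem gives
$\sigma(P)=c\,\sigma(Q)^n$ or $\sigma(Q)=c\,\sigma(P)^n$. Then $(P-cQ^n,Q)$ or
$(P,Q-cP^n)$ is a Weyl pair in $B$ with a smaller sum of degrees, which is
impossible. Hence $f$ and $g$ have degree one. Their Jacobian is one, so
$\sigma(P)$ and $\sigma(Q)$ are independent linear forms.

\emph{Step 2: the pair generates.}
Let $q\in D(I)$ have degree $t\geq0$. Its symbol is a homogeneous polynomial,
and so equals $\sum_{i+j=t}c_{ij}\sigma(P)^i\sigma(Q)^j$ for some
$c_{ij}\in\C$. The element $q-\sum c_{ij}P^iQ^j$ of $D(I)$ is zero or has
degree between $0$ and $t-1$. Induction on $t$ gives $q\in B$.
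\end{proof}

\begin{remark}
If $\varphi(x)$ and $\varphi(y)$ have degree at most $d$, we may minimize over
Weyl pairs whose two degrees are at most $d$. The proof then uses $\JC_2$ only
in degree at most $d$. For example, Moh's theorem that $\JC_2$ holds in degree
at most $100$ \cite{Moh} shows that every Weyl pair in $D(I)$ with both
degrees at most $100$ generates $D(I)$.
\end{remark}

\subsection{The conditional converse}
We need two classical facts. An injective polynomial map $\C^2\to\C^2$ is an
automorphism \cite[Chapter~4]{vdE}. Over any field, a birational \'etale
morphism $\A^2\to\A^2$ is an open immersion, by Zariski's main theorem
\cite[\S4.4]{Liu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Phi=(f,g)$ have Jacobian one. It suffices to derive a contradiction from
$\Phi(z)=\Phi(z')$ with $z\ne z'$ in $\C^2$. Conjecture~\ref{conj:graphs}
provides a bimodule $M$ with a model $M_R$ satisfying \eqref{eq:support} and
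\eqref{eq:multiplicity} at all closed points.

\emph{Step 1: a Weyl pair.}
By Lemma~\ref{lem:rank}, we can identify $F\otimes_AM$ with $F$ in such a way
that the natural map $\pi:M\to F$ has a nonzero left ideal $I\subset A$ as its
image. The right actions of $x$ and $y$ on $F\otimes_AM$ are $F$-linear, so
there are $P,Q\in F$ with
\[
 \pi(mx)=\pi(m)P,\qquad\pi(my)=\pi(m)Q\qquad(m\in M).
\]
They form a Weyl pair in $D(I)$. By $\DC'_1$, they generate $D(I)$.

Write $\pi$ also for the composite $M_R\to M\to F$. Choose bimodule generators
$m_1,\ldots,m_c$ of $M_R$, numbered so that $a=\pi(m_1)\ne0$. The three
elements $a$, $xa$, $ya$ lie in $I\subset D(I)$. Express them as complex
linear combinations of the monomials $P^iQ^j$.

\emph{Step 2: reduction.}
Apply Lemma~\ref{lem:reduction} to the finite set consisting of $P$, $Q$, the
$\pi(m_l)$, generators of $R$, the coefficients of these three expressions,
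and the coordinates of $z$, $z'$, and $z-z'$. Then $\bar z\ne\bar z'$ are
points of $\F_p^2$ with the same image under $\bar\Phi=(\bar f,\bar g)$. Also
$\pi(M_R)\subset\OO$, since $\pi(M_R)$ is spanned over $R$ by the elements
$x^iy^j\pi(m_l)P^{i'}Q^{j'}$.

The kernel of the reduction map $R\to\F_p$ is a closed point $s$, and $\pi$
induces a left $A(\F_p)$-linear map $M_s\to F(\F_p)$. Apply this map to
\eqref{eq:support} with $m$ the class of $m_1$. Frobenius is the identity on
$\F_p$, so we obtain $\bar a\bar P^p=\bar f(X,Y)\bar a$ and
$\bar a\bar Q^p=\bar g(X,Y)\bar a$. Since $X,Y$ are central and $\bar a\ne0$,
\begin{equation}\label{eq:powers}
 \bar P^p=\bar f(X,Y),\qquad\bar Q^p=\bar g(X,Y).
\end{equation}

\emph{Step 3: birationality.}
Let $L_0\subset L=\F_p(X,Y)$ be the subfield generated by the two elements
\eqref{eq:powers}. The $L_0$-span $\Delta$ of the monomials $\bar P^i\bar Q^j$,
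$0\leq i,j<p$, is a subring of $F(\F_p)$. Being a finite-dimensional domain
over $L_0$, it is a division ring. It contains $\bar a$, $x\bar a$, and
$y\bar a$, hence also $x$ and $y$. So $\Delta=F(\F_p)$, and
\[
 p^2\,[L:L_0]=\dim_{L_0}\Delta\leq p^2.
\]
Thus $L=L_0$, which means that $\bar\Phi$ is birational. It is \'etale because
its Jacobian is one, so it is an open immersion. This contradicts
$\bar\Phi(\bar z)=\bar\Phi(\bar z')$.
\end{proof}

\section*{AI methodology}
The arguments and the text of this paper were produced by an AI model. They
have not been refereed or formally verified.

\end{document}
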